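# The Resonance Barrier for Splitting Integrators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study integrators for $\ddot q=-\Omega^2q+f(q)$ that interleave exact rotations and kicks. However small $f$ may be, Strang's splitting can lose stability when the steplength reaches half the shortest period. We prove that every splitting integrator with real coefficients has exactly the same stability limit, unless it is a repetition of a shorter integrator. Per force evaluation, Strang's limit is therefore $m$ times that of any such $m$-stage competitor. If the rotation or the kick coefficients are positive, the instability already occurs for linear problems with two degrees of freedom. Variable or random steplengths cannot beat Strang's limit either. Any sequence of steps with bounded coefficients that averages fewer than one force evaluation per half period is exponentially unstable for a scalar linear problem, with a growth rate at least quadratic in the size of the perturbation.

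## 1. Introduction

This paper deals with the stability of splitting integrators for systems in $\mathbb R^d$ of the form
$$\ddot q=-\Omega^2q+f(q),\qquad f=-\nabla V,\tag{1}$$
with $\Omega$ symmetric and positive definite. (A positive-definite mass matrix can be removed by a change of variables.) Put $p=\dot q$. The *rotation* $\varphi^{[R]}_t$ is the flow of $\dot q=p$, $\dot p=-\Omega^2q$, and the *kick* is $\varphi^{[K]}_t(q,p)=(q,p+tf(q))$. Strang's integrators are
$$\varphi^{[K]}_{h/2}\circ\varphi^{[R]}_{h}\circ\varphi^{[K]}_{h/2},\qquad \varphi^{[R]}_{h/2}\circ\varphi^{[K]}_{h}\circ\varphi^{[R]}_{h/2}.$$
They are exact for $f=0$, and yet arbitrarily small forces destabilize them once $h\omega_{\max}$ reaches $\pi$, where $\omega_{\max}$ is the largest eigenvalue of $\Omega$. An integrator with $m$ kicks per step costs $m$ times as much and has $2m-2$ free parameters. We ask how much stability those parameters can buy.

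For the kinetic/potential splitting, it is classical that Verlet's method has the longest stability interval per force evaluation (see [3]). Casas, Sanz-Serna and Shaw [6] proved an analogue for rotations and kicks. They compare an $m$-stage integrator with $m$ Strang steps of length $h/m$ on the model $\ddot q=-q-\varepsilon q$. If the stability polynomials differ, $h\notin\pi\mathbb Z$ and $h<h_m$, then the competitor is unstable for some $\varepsilon>-1$ for which Strang's method is stable. The bound $h_m$ grows like $\sqrt m$, whereas Strang's method remains stable for small $\varepsilon$ up to $h=m\pi$. For palindromic three-stage integrators they also found, numerically, a much stronger effect: all except the repetitions of Strang's method lose stability near $h=\pi$.

We show that this effect is general. Call an integrator *primitive* if it is not a repetition of a shorter one. Our results are as follows.

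- Every primitive integrator has stability limit exactly $h\omega_{\max}=\pi$, whatever its order, number of stages and signs (Theorem 3.1).
- For linear problems with $d=2$, a primitive integrator with positive rotations or positive kicks suffers every resonance $h(\omega_1+\omega_2)=2\pi n$. With arbitrary signs and $m\ge2$, its limit per force evaluation is at most half of Strang's (Theorem 3.2).
- For variable steps, and for the model problem of [6], an average of one force evaluation per half period is necessary for stability (Theorem 3.3).

**Motivation.** Rotation/kick integrators are used in Hamiltonian Monte Carlo (HMC) to sample from perturbed Gaussian distributions. There the steplength is limited by stability and is usually randomized [5]. The authors of [6] report that their attempts to improve on Strang's method failed. Since preconditioning makes all the frequencies equal, it matters that Theorem 3.1 needs only one frequency.

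In molecular dynamics Strang's splitting is the impulse method, whose instability at half the fastest period was analysed in [2]. Mollified methods [8] weaken the resonances, and their remaining instabilities are studied in [4]. Resonances can be avoided by giving up the exactness of the rotation [14], a possibility we do not consider. Varying the steplength is known to be capable of destabilizing Verlet's method [16]. These works examine particular methods or families, while we seek bounds valid for all coefficients.

**Contents.** Section 2 collects definitions and formulas. The three theorems are stated and proved in Section 3. Section 4 treats perturbations of finite size and filtered methods, and gives two examples. Section 5 proves a technical proposition.

## 2. Preliminaries

### 2.1. Splitting integrators

By moving factors from one end to the other and merging neighbours, any consistent composition of rotations and kicks can be brought to the form
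$$\psi_h=\varphi^{[R]}_{r_mh}\circ\varphi^{[K]}_{k_mh}\circ\cdots\circ\varphi^{[R]}_{r_1h}\circ\varphi^{[K]}_{k_1h},\qquad \sum_j r_j=\sum_j k_j=1,\tag{2}$$
with real *nonzero* coefficients. These operations are conjugations, so they do not affect stability, and they do not increase the cost. Strang's integrators reduce to the case $m=1$.

We extend the coefficients $m$-periodically to $j\in\mathbb Z$ and set $\theta_1=0$, $\theta_{j+1}=\theta_j+r_j$. The integrator is *primitive* if $m$ is the least period of the sequence $(k_j,r_j)$. Any other integrator performs $\nu\geq 2$ steps of length $h/\nu$ of a primitive one, so nothing is lost by studying primitive integrators.

### 2.2. Stability

We choose the unit of time so that $\Omega\le I$. Let $\mathcal C(\varepsilon)$ be the class of problems (1), in any dimension, with $V$ smooth and
$$0<\Omega\le I,\qquad -\varepsilon\Omega^2\le\nabla^2V\le\varepsilon\Omega^2 .$$
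An integration is *stable* if $\psi_h$ has a unique fixed point and the Jacobian there has bounded powers. It is *exponentially unstable* if the Jacobian at a fixed point has an eigenvalue of modulus $>1$. This is linearized stability; it does not rule out the nonlinear resonances of [13].

The *stability limit* of an integrator is the supremum of those $h$ for which it is stable on all of $\mathcal C(\varepsilon)$ for some $\varepsilon>0$. For $0<t\le1$, the substitution $(\Omega,V,h)\to(t\Omega,t^2V,h/t)$ preserves $\mathcal C(\varepsilon)$ and only rescales $p$. Hence instability in the class for one steplength implies instability in the class for all larger ones.

For $x=(q,p)$ and $x'=(q',p')$ we write $[x,x']=\bar q\cdot p'-\bar p\cdot q'$. The Jacobians of rotations and kicks preserve this form.

### 2.3. Scalar problems

Let $d=1$ and $\Omega=\omega$. Eliminating $p$, we find that the values $y_j$ of $q$ at successive kicks satisfy
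$$\mathcal L_{h\omega}\,y=\frac h\omega f(y),\qquad (\mathcal L_x y)_j=\frac1{k_j}\left(\frac{y_{j+1}-y_j\cos xr_j}{\sin xr_j}+\frac{y_{j-1}-y_j\cos xr_{j-1}}{\sin xr_{j-1}}\right),\tag{3}$$
provided that no sine vanishes. Conversely, every solution of (3) comes from a numerical trajectory. In particular, $\mathcal L_x$ is invertible on $m$-periodic sequences if $x\notin2\pi\mathbb Z$.

For $h=1$ and $f(q)=-z\omega q$, one step is given in the variables $(q,p/\omega)$ by
$$M(z,\omega)=R(\omega r_m)K(zk_m)\cdots R(\omega r_1)K(zk_1),\qquad R(t)=\begin{bmatrix}\cos t&\sin t\\-\sin t&\cos t\end{bmatrix},\quad K(t)=\begin{bmatrix}1&0\\-t&1\end{bmatrix}.$$
The *stability polynomial* is $P=\frac12\operatorname{tr}M$, and exponential instability means $|P|>1$. Expanding the product gives (cf. [6, Proposition 2.1])
$$P(z,\omega)=\cos\omega-\frac z2\sin\omega+\dots+\frac{(-z)^m}2\prod_{j=1}^mk_j\sin\omega r_j.\tag{4}$$
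Near a point $(0,\omega_0)$ with $\omega_0\notin\pi\mathbb Z$ we may write $P=\cos\rho$, where $\rho(z,\omega)=\omega+z/2+O(z^2)$ is real analytic.

## 3. Main results

**Theorem 3.1.** *Every primitive integrator (2) has stability limit $\pi$. More precisely:*

*(a) If $0<h<\pi$ and $\exp(\varepsilon h\sum_j|k_j|)<1+\sin h$, the integrator is stable on all of $\mathcal C(\varepsilon)$.*

*(b) For every $\varepsilon>0$ there are steplengths $h$ arbitrarily close to $\pi$ and smooth functions $f$, with $|f'|\le\varepsilon$, for which the integration of the scalar equation $\ddot q=-q+f(q)$ has a unique fixed point, and this point is a saddle.*

The limit per force evaluation is thus $\pi/m$, against $\pi$ for Strang's method. The next result restricts the perturbations to be linear.

**Theorem 3.2.** *For each primitive integrator (2) there is a divisor $\kappa$ of $m$ with the following property. If $\Omega_0=\operatorname{diag}(\omega_1,\omega_2)>0$ and $h(\omega_1+\omega_2)$ is a multiple of $2\pi\kappa$, then every neighbourhood of $(\Omega_0,0)$ contains a pair $(\Omega,B)$, with $B$ symmetric, for which the integration of $\ddot q=-\Omega^2q-Bq$ is exponentially unstable.*

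*If $m\ge2$, then $\kappa\le m/2$. Moreover, $\kappa=1$ if all the $r_j$ are positive, or all the $k_j$ are positive, or some value occurs exactly once among $|r_1|,\dots,|r_m|$.*

Taking $\omega_1=\omega_2$ shows that linear problems alone bound the stability limit by $\kappa\pi$. The last condition covers, for instance, the fourth-order triple-jump composition of kick–rotation–kick steps.

Now let the steplength and the coefficients change from step to step. Call a sequence of steps *$C$-bounded* if, in the $n$th step, the durations of the rotations and those of the kicks both add up to a number $h_n\ge1/C$, and their absolute values add up to at most $C$. Very short steps may be grouped to meet this requirement.

**Theorem 3.3.** *Given $C,\delta>0$, there are $c,\varepsilon_0>0$ with the following property. Suppose that a $C$-bounded sequence of steps covers a time $T$ with $N$ force evaluations, and that*
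$$T\ge(\pi+\delta)N.\tag{5}$$
*Then for each $0<\varepsilon\le\varepsilon_0$ there are $\omega\in(0,1]$ and $|\varepsilon'|\le\varepsilon$ for which the integration of $\ddot q=-\omega^2q-\varepsilon'\omega^2q$ multiplies $(\omega^2q^2+p^2)^{1/2}$ by at least $e^{c\varepsilon^2T}$, for a suitable initial condition.*

*If (5) holds for infinitely many initial segments of an infinite sequence, then a single pair $(\omega,\varepsilon')$ serves for infinitely many of them.*

The constant $\pi$ is sharp, by Theorem 3.1(a) with $m=1$. For random steplengths the theorem applies to each realization.

### 3.1. Stability below the barrier

*Proof of Theorem 3.1(a).* Let $\|x\|^2=|\Omega q|^2+|p|^2$, and let $R_t$ be the matrix of $\varphi_t^{[R]}$, which preserves this norm. Since $\sin(h\omega)/\omega\ge\sin h$ for $0<\omega\le1$, we have $[R_hx,x]\ge\sin h\,\|x\|^2$ for real $x$.

Let $M$ be the Jacobian of $\psi_h$ at any point, and let $K_j$ be the factor due to the $j$th kick. Then
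$$\|K_j\|\le1+\varepsilon h|k_j|,\qquad |[(K_j-I)x,x']|\le\varepsilon h|k_j|\,\|x\|\|x'\|.$$
Write $M-R_h=\sum_jR_{(1-\theta_j)h}(K_j-I)M_j$, where $M_j$ is the product of the factors that precede the $j$th kick. It follows that
$$[Mx,x]\ge\Big(\sin h+1-\prod_j(1+\varepsilon h|k_j|)\Big)\|x\|^2\ge c\|x\|^2,\qquad c>0.$$
Hence $F(x)=\psi_h(x)-x$ satisfies $[F(x)-F(x'),x-x']\ge c\|x-x'\|^2$. Up to a constant invertible matrix, $F$ is strongly monotone, so it has exactly one zero. The Jacobian there preserves the positive-definite form $[Mx,x]$, and therefore has bounded powers. ∎

### 3.2. Coincidences among the stage values

In this subsection and the next, $d=1$, $\omega=1$ and the integrator is primitive. We take $\varepsilon$ so small that $\psi_h$ has a unique, nondegenerate fixed point whenever $|h-\pi|\le1$ and $|f'|\le\varepsilon$. This is possible because $I-R(h)$ is invertible and $\psi_h-R(h)$ has Lipschitz constant $O(\varepsilon)$. The *stage values* of the fixed point form the unique $m$-periodic solution of $\mathcal L_hy=hf(y)$. We need to know which of them can be made different.

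A reflection $j\mapsto c-j$ is a *symmetry* if $k_{c-j}=k_j$ and $r_{c-1-j}=r_j$ for all $j$. There is at most one symmetry modulo $m$, since two would compose to a shorter period. Let $\mathcal P_0$ be the partition of $\mathbb Z/m$ into its orbits, or into singletons if there is no symmetry.

A partition of $\mathbb Z/m$ is *invariant at $h$* if $\mathcal L_h$ preserves the space of sequences that are constant on its classes. We call $h$ *generic* if $\mathcal L_h$ is defined and invertible, and every partition invariant at $h$ is invariant identically in $h$. By analyticity, all but countably many $h$ are generic.

**Lemma 3.4.** *A partition that is invariant at a generic $h$ refines $\mathcal P_0$.*

*Proof.* Write $i\sim j$ for indices in the same class. Each index $j$ has two arms $(j,\pm)$, which lead to $j\pm1$ and carry the rotation coefficients $r(j,+)=r_j$ and $r(j,-)=r_{j-1}$. Give the arm $(j,\pm)$ the *label* $(|r(j,\pm)|,\text{class of }j\pm1)$ and the *weight* $\operatorname{sgn}r(j,\pm)/k_j$.

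Applying $\mathcal L_h$ to the constant sequence $1$, and to the indicator of a class $D\not\ni j$, we obtain at the index $j$
$$\frac1{k_j}\sum_\pm\tan\frac{h\,r(j,\pm)}2\qquad\text{and}\qquad\frac1{k_j}\sum_{j\pm1\in D}\csc\big(h\,r(j,\pm)\big).$$
These functions of $h$ depend only on the class of $j$. The functions $\tan(ht/2)$, $t>0$, are linearly independent, and so are the functions $\csc ht$, as their poles show. Therefore the total weight carried by each label depends only on the class of $j$.

The two arms at $j$ cannot have equal labels and opposite weights. Otherwise $(\mathcal L_hy)_j$ would vanish for every class-constant $y$, whereas $\mathcal L_h$ maps the class-constant sequences onto themselves. Consequently, if $i\sim j$, the two arms at $i$ can be matched with those at $j$ so that labels and weights agree, and at both indices the weight is determined by the label.

Suppose that $(i,+)$ is matched with $(j,\sigma)$. Then
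$$k_j=e\,k_i,\qquad r(j,\sigma)=e\,r(i,+),\qquad i+1\sim j+\sigma,$$
with $e=\pm1$. The returning arms $(i+1,-)$ and $(j+\sigma,-\sigma)$ have the same label, hence the same weight. So $k_{j+\sigma}=e\,k_{i+1}$, and the remaining arms $(i+1,+)$ and $(j+\sigma,\sigma)$ match. By induction,
$$k_{j+\sigma t}=e\,k_{i+t},\qquad r(j+\sigma t,\sigma)=e\,r(i+t,+),\qquad t\ge0.$$
Summing over a period gives $e=1$. If $\sigma=1$, then $j-i$ is a period, so $i=j$ modulo $m$. If $\sigma=-1$, then $t\mapsto i+j-t$ is a symmetry, and it exchanges $i$ and $j$. ∎

The next argument follows the principle, familiar for coupled cell networks [9], that coincidences which survive all perturbations come from invariant partitions.

**Lemma 3.5.** *Let $h$ be generic with $|h-\pi|\le1$. Let $b$ be constant on the classes of $\mathcal P_0$, with $|b_j|<\varepsilon/3$. Then there is a smooth $f$, with $|f'|\le\varepsilon$, whose stage values satisfy $f'(y_j)=-b_j$.*

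*Proof.* Among the smooth $f$ with $\sup|f'|<\varepsilon/3$, choose one with the largest number of distinct stage values. Partition the indices by the value of $y_j$, and let $\mathcal V$ be the space of class-constant sequences.

Given $v\in\mathcal V$, take a smooth, compactly supported $g$ with $g(y_j)=v_j$. For small $t$, the stage values $y(t)$ of $f+tg$ remain in $\mathcal V$, by continuity and maximality. So $\dot y(0)\in\mathcal V$, and
$$\mathcal L_h\dot y(0)=hv+hf'(y)\,\dot y(0)\in\mathcal V.$$
The linear map $v\mapsto\dot y(0)$ is injective and hence onto $\mathcal V$. Thus the partition is invariant, and Lemma 3.4 gives $b\in\mathcal V$.

Take a smooth, compactly supported $\chi$ with $\chi(0)=0$, $\chi'(0)=1$ and $|\chi'|\le1$. For each distinct stage value $y_j$, add to $f$ the function
$$-(b_j+f'(y_j))\,\eta\,\chi\big((q-y_j)/\eta\big).$$
For small $\eta$ the supports are disjoint. The stage values are then unchanged, and the new force has the required properties. ∎

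### 3.3. Proof of Theorem 3.1(b)

For $b$ constant on the classes of $\mathcal P_0$, put
$$M(h,b)=R(hr_m)K(hk_mb_m)\cdots R(hr_1)K(hk_1b_1).$$
By Lemma 3.5 and the density of generic steplengths, it suffices to find points arbitrarily close to $(\pi,0)$ at which $\operatorname{tr}M<-2$. Suppose instead that $\operatorname{tr}M\ge-2$ near $(\pi,0)$.

Since $M_{12}(h,0)=\sin h$, the equation $M_{12}=0$ defines an analytic hypersurface $h=H(b)$ through $(\pi,0)$. On it $M_{11}M_{22}=1$ and $M_{11}<0$, so our assumption forces $M_{11}=M_{22}=-1$. The trace is then minimal there, and $\partial_h\operatorname{tr}M=0$. Differentiating $\det M=1$ now gives $M_{21}\,\partial_hM_{12}=0$. Hence
$$M(H(b),b)=-I.\tag{6}$$

To a parameter $t$ associate the quadratic form $Q_t(x)=[\partial_tM\,x,Mx]$. At $(\pi,0)$ we have $Q_h=q^2+p^2$, so $Q_h$ is definite nearby. For the common value $b_D$ of $b$ on a class $D$, the form is
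$$Q_D(x)=h\sum_{j\in D}k_jy_j^2,$$
where $y$ is the solution of the linearized recurrence generated by $x$. Differentiating (6) gives
$$Q_D=-(\partial H/\partial b_D)\,Q_h\qquad\text{on the hypersurface}.\tag{7}$$
If $D$ is a singleton, then $Q_D$ has rank one, contradicting (7).

It remains to consider a symmetry without fixed indices. Then $m$ is even, and after relabelling the symmetry is $j\mapsto1-j$. Every $Q_D$ is nonzero, so every $\partial H/\partial b_D$ is nonzero. We may therefore pass to an open part of the hypersurface on which no $\sin hr_j$ vanishes. There (3) and the symmetry give
$$y_2=\alpha y_0+\beta y_1,\qquad y_{-1}=\alpha y_1+\beta y_0,$$
with
$$\alpha=-\frac{\sin hr_1}{\sin hr_0},\qquad\beta=\sin hr_1\,(\cot hr_0+\cot hr_1-hk_1b_1).$$

If $m=2$, then (6) gives $y_2=-y_0$, so $\sin hr_0=\sin hr_1$ on an interval of values of $h$. Thus $r_0=r_1$. Since also $k_0=k_1$, this contradicts primitivity.

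If $m\ge4$, the classes $\{0,1\}$ and $\{-1,2\}$ are different. By (7), the form
$$y_{-1}^2+y_2^2=(\alpha^2+\beta^2)(y_0^2+y_1^2)+4\alpha\beta\,y_0y_1$$
is proportional to $y_0^2+y_1^2$. Hence $\beta=0$, which determines $b_1$ as a function of $h$. But $h$ and $b_1$ vary independently on the hypersurface, because $\partial H/\partial b_2\ne0$. This contradiction completes the proof. ∎

### 3.4. Two coupled oscillators

We turn to linear problems and scale time so that $h=1$. The following is the standard first-order analysis of a collision of multipliers of opposite Krein signature [18].

**Lemma 3.6.** *Let $\Omega$ and $B_0$ be diagonal $2\times2$ matrices. For $a=1,2$, suppose that the step matrix of the $a$th scalar problem has an eigenvector $x_a=(q_a,p_a)$ with eigenvalue $e^{i\rho_a}$, $\rho_a$ real, and with $\sigma_a=\operatorname{Im}(\bar q_ap_a)>0$. Let $y_j^{(a)}$ be the values at the kicks of the solution generated by $x_a$. Assume that*
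$$\rho_1+\rho_2\in2\pi\mathbb Z,\qquad\rho_1\notin\pi\mathbb Z,\qquad\gamma=\sum_{j=1}^mk_j\,y_j^{(1)}y_j^{(2)}\ne0 .$$
*Then the integration with $B=B_0+cE$, $E=\begin{bmatrix}0&1\\1&0\end{bmatrix}$, is exponentially unstable for all small $c\neq0$.*

*Proof.* Let $M_c$ be the step matrix, $\dot M$ its derivative at $c=0$, and $\mu=e^{i\rho_1}$. The $\mu$-eigenspace of $M_0$ has the basis $v_1=(x_1,0)$, $v_2=(0,\bar x_2)$, with
$$[v_1,v_1]=2i\sigma_1,\qquad[v_2,v_2]=-2i\sigma_2,\qquad[v_1,v_2]=0.$$
It is orthogonal for this form to the complementary $\bar\mu$-eigenspace.

The bracket of an unperturbed and a perturbed solution is constant during rotations, and changes by $-ck_j\,\bar q\cdot Eq'$ at the $j$th kick. Therefore
$$\big([v_a,\bar\mu\dot Mv_b]\big)_{a,b}=-\begin{bmatrix}0&\bar\gamma\\\gamma&0\end{bmatrix}.$$
The compression of $\bar\mu\dot M$ to the eigenspace thus has the real eigenvalues $\pm\lambda$, where $\lambda=|\gamma|/(2\sqrt{\sigma_1\sigma_2})>0$. By the perturbation theory of semisimple eigenvalues [11, Chapter II], $M_c$ has eigenvalues $\mu(1\pm c\lambda+o(c))$. ∎

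### 3.5. Decomposing the stability polynomial

Let $\mathcal R$ be the ring spanned over $\mathbb C$ by the functions $e^{it\omega}$ of $\omega$, with $t\in\sum_j\mathbb Zr_j$. This group is free of finite rank, so $\mathcal R$ is a ring of Laurent polynomials and $\mathcal R[z]$ has unique factorization. Note that $P\in\mathcal R[z]$. We denote by $T_\kappa$ and $U_\kappa$ the Chebyshev polynomials of the first and second kind. Related decompositions of traces of words in $SL(2)$ are studied by Bandman and Kunyavskiĭ [1].

**Lemma 3.7.** *There are a divisor $\kappa$ of $m$ and an element $\tilde P\in\mathcal R[z]$, of degree $m/\kappa$ in $z$, such that*
$$P=T_\kappa(\tilde P),\qquad\tilde P(0,\omega)=\cos(\omega/\kappa),$$
*and $\tilde P-c$ is irreducible for all but finitely many $c\in\mathbb C$.*

*Proof.* Regard $\mathcal R[z]$ as the coordinate ring of $X=(\mathbb C^*)^D\times\mathbb C$. Let $\mathbb E$ be the algebraic closure of $\mathbb C(P)$ in $\mathbb C(X)$, a finite extension of $\mathbb C(P)$. The integral closure of $\mathbb C[P]$ in $\mathbb E$ lies in $\mathcal R[z]$ and is the coordinate ring of a smooth affine curve $Y$.

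Restricting the map $X\to Y$ to a general line $\{x\}\times\mathbb C$ gives a nonconstant morphism $\mathbb C\to Y$. So $Y$ is rational with one point at infinity, that is, $Y\cong\mathbb C$. Thus $P=F(\tilde P)$ for some polynomial $F$ and some $\tilde P\in\mathcal R[z]$ with $\mathbb C(\tilde P)=\mathbb E$. By (4), $\kappa=\deg F$ divides $m$.

Bertini's theorems [15, Chapter 2, §6.3] state that a dominant map of a smooth complex variety has irreducible, smooth general fibres if the function field of the target is algebraically closed in that of the source. This gives the irreducibility assertion.

Put $g=\tilde P(0,\cdot)$, so that $F(g)=\cos\omega$. The extreme frequencies of $g$ must be $\pm1/\kappa$. The translates $g(\cdot+2\pi j)$ all solve $F(t)=\cos\omega$, so at most $\kappa$ of them differ, and $g$ has a period $2\pi\kappa'$ with an integer $1\le\kappa'\le\kappa$. It follows that $\kappa'=\kappa$ and that the only possible frequencies are $0$ and $\pm1/\kappa$.

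Since $P(z,0)=1$, the polynomial $\tilde P(z,0)$ is constant. By (4),
$$F'(g(0))\,\partial_\omega\tilde P(z,0)=\partial_\omega P(z,0)=-z/2+O(z^2).$$
Hence $F'(g(0))\ne0$ and $g'(0)=0$. After an affine change of $\tilde P$ we have $g=\cos(\omega/\kappa)$, and then $F=T_\kappa$. ∎

By continuity, $\tilde P=\cos(\rho/\kappa)$ near the points $(0,\omega_0)$ with $\omega_0\notin\pi\mathbb Z$. In particular $\tilde P$ is real for real arguments, and
$$\tilde P=\cos\frac\omega\kappa-\frac z{2\kappa}\sin\frac\omega\kappa+O(z^2).\tag{8}$$

### 3.6. Proof of Theorem 3.2

Take $\kappa$ from Lemma 3.7. The assertions about its value are proved in Proposition 5.1. Let $h=1$ and $\omega_1+\omega_2=2\pi n$ with $\kappa\mid n$. Choose $\rho_0\notin\pi\mathbb Z$, as close to $\omega_1$ as we please, so that
$$\Phi=\tilde P-\cos(\rho_0/\kappa)$$
is irreducible. Put $\omega'=2\pi n-\rho_0$ and $\mu=e^{i\rho_0}=e^{-i\omega'}$.

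Let $Y_j(z,\omega)\in\mathcal R[z]$ be the value of $q$ at the $j$th kick, for the solution with initial vector $(M_{12},\,\mu-M_{11})$. This vector is mapped by $M$ to $\mu$ times itself whenever $P=\cos\rho_0$. Define
$$\Gamma(z,\omega)=\sum_{j=1}^mk_j\,e^{i\omega'\theta_j}\,Y_j(z,\omega)\in\mathcal R[z].$$

At $(0,\omega')$ the initial vector is $\sin\omega'\,(1,-i)$, so $Y_j=\sin\omega'\,e^{-i\omega'\theta_j}$. By consistency,
$$\Gamma(0,\omega')=\sin\omega'\ne0.$$
On the other hand $\Phi(0,\omega')=0$, because $\kappa\mid n$. So $\Phi$ does not divide $\Gamma$. Since $\Phi$ is irreducible and has positive degree in $z$, Gauss's lemma shows that the ideal $(\Phi,\Gamma)$ contains a nonzero element of $\mathcal R$. The common zeros of $\Phi$ and $\Gamma$ therefore occur only at isolated values of $\omega$.

Now $\Phi$ vanishes on the real curve $\rho(z,\omega)=\rho_0$, which passes through $(0,\rho_0)$ and is parametrized by $\omega$. This curve thus contains points $(z,\omega)$, arbitrarily close to $(0,\rho_0)$, at which $\Gamma\ne0$. At such a point apply Lemma 3.6 with
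$$\Omega=\operatorname{diag}(\omega,\omega'),\qquad B_0=\operatorname{diag}(z\omega,0).$$
The first eigenvector is close to $\sin\rho_0\,(1,i)$ in the variables $(q,p/\omega)$, so $\sigma_1>0$. For the second oscillator take the solution $e^{i\omega't}$. Then $\gamma=\Gamma(z,\omega)\neq0$, and the lemma provides the unstable problem. ∎

### 3.7. Proof of Theorem 3.3

Implied constants depend only on $C$ and $\delta$. Note that the number of steps is $O(T)$. Let the kicks have durations $\tau_j$ and occur at times $t_j$, where time is advanced by the rotations. There are at most $N$ distinct $t_j$. Put
$$S(\omega)=\Big|\sum_j\tau_je^{2i\omega t_j}\Big|^2 .$$

*Step 1: $S$ has substantial mass at resonant frequencies.* We use the rank inequality behind Welch's bound [17], in the spirit of Landau's density theorem [12]. Let $v_j(x)=e^{ixt_j}$, a unit vector in $L^2([-1,1],dx/2)$. The self-adjoint operator $X=\sum\tau_jv_jv_j^*$ has trace $T$ and rank at most $N$. Therefore
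$$\int_{-1}^1(1-|\omega|)S\,d\omega=\sum_{i,j}\tau_i\tau_j\Big(\frac{\sin(t_i-t_j)}{t_i-t_j}\Big)^2=\operatorname{tr}X^2\ge\frac{T^2}N\ge(\pi+\delta)T.\tag{9}$$

Since each step is consistent, $\sum\tau_j\delta_{t_j}=1_{[0,T]}+u'$, where $u$ is a sum of one function for each step. These functions are uniformly bounded, with supports of bounded length and bounded overlap, so $\|u\|_2^2=O(T)$. Plancherel's theorem gives, for $0<\eta<1$,
$$\int_{|\omega|\le2\eta}S\,d\omega\le\big(\pi+O(\eta)\big)T,\qquad\int_{\mathbb R}\frac{S\,d\omega}{4+\omega^2}=O(T).\tag{10}$$

Choose a continuous $\phi$ with $0\le\phi\le(1-|\omega|)_+$ that vanishes for $|\omega|\le\eta$ and equals $(1-|\omega|)_+$ for $|\omega|\ge2\eta$. By (9) and (10), we can fix $\eta$ so that $\int\phi S\ge\delta T/2$.

Let $W$ be the convolution of $\phi$ with a Gaussian, minus $\delta'/(4+\omega^2)$. If the Gaussian is narrow enough, then
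$$\phi-\frac{2\delta'}{4+\omega^2}\le W\le\phi\qquad\text{on }\mathbb R.$$
By (10), we can fix $\delta'$ so that
$$\int_{\mathbb R}WS\,d\omega\ge\delta T/4.\tag{11}$$
The function $W$ is analytic and $O((1+|\omega|)^{-2})$ in the strip $0\le\operatorname{Im}\omega\le1$.

*Step 2: an expansion that is uniform in $T$.* Take $f(q)=-z\omega q$. In the variables $q\pm ip/\omega$, rotations and kicks have the matrices
$$\begin{bmatrix}e^{-i\omega t}&0\\0&e^{i\omega t}\end{bmatrix},\qquad I+\frac{iz\tau}2\begin{bmatrix}-1&-1\\1&1\end{bmatrix}.$$
We use these formulas for complex $\omega$ and $z$ as well. Let $M_n$ be the matrix of the $n$th step, and put $(a_n,b_n)^T=M_n\cdots M_1(1,0)^T$. Let $a,b$ denote the final values.

With $G=\operatorname{diag}(1,-1)$, we have $M_n^*GM_n=G$ for real $\omega$ and $z$. In that case $|a|^2=1+|b|^2$, and the amplification factor of the integration is $|a|+|b|$.

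For real $z$ and $y=\operatorname{Im}\omega\in[0,1]$,
$$M_n^*GM_n-G=\operatorname{diag}\big(e^{2yh_n}-1,\ 1-e^{-2yh_n}\big)+O(|z|y).$$
Indeed, the remainder vanishes for $z=0$ and for $y=0$, and its mixed derivative is bounded. For small $z$ the right-hand side is positive semidefinite, so $|a|\ge1$ throughout the strip. Hence
$$\Lambda(z,\omega)=\log(e^{i\omega T}a),$$
defined by continuity from $z=0$, is analytic in the strip and bounded there (by a constant that may depend on the sequence).

On the line $y=1$ we have $M_n=\operatorname{diag}(e^{-i\omega h_n},e^{i\omega h_n})+O(|z|)$, also for complex $z$, and $|e^{-i\omega h_n}|\ge e^{1/C}$. For $z$ in a fixed small disc, induction then gives
$$|b_n/a_n|\le1,\qquad e^{i\omega h_n}a_n/a_{n-1}=1+O(|z|).$$
So $\Lambda$ is analytic and $O(T)$ in that disc. Cauchy's estimates yield
$$\Lambda=z\Lambda_1(\omega)+z^2\Lambda_2(\omega)+O(|z|^3T),\qquad\operatorname{Im}\omega=1.\tag{12}$$
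The coefficients $\Lambda_1,\Lambda_2$ are exponential polynomials. For real $\omega$ and $z$ we have $\operatorname{Re}\Lambda=\frac12\log(1+|b|^2)$ and $|b|^2=z^2S/4+O(z^3)$, the last constant depending on the sequence. Therefore $\operatorname{Re}\Lambda_1=0$ and $\operatorname{Re}\Lambda_2=S/8$ on the real axis.

*Step 3: conclusion.* As in the trace formulas of scattering theory [7], we combine a contour shift with the positivity of $\log|a|$. Integrate $W(\Lambda-z\Lambda_1-z^2\Lambda_2)$ over $\mathbb R$, move the contour to $\mathbb R+i$, use (12) and take real parts. Together with (11), this gives
$$\int\phi\log|a|\,d\omega\ge\int W\log|a|\,d\omega=\frac{z^2}8\int WS\,d\omega+O(|z|^3T)\ge\frac{\delta z^2T}{64}\tag{13}$$
for small real $z$. Since $\int\phi\le1$, there is an $\omega$ with $\eta\le|\omega|\le1$ and $\log|a|\ge\delta z^2T/64$. Take $z=\varepsilon\eta$ and $\varepsilon'=z/\omega$, and replace $\omega$ by $|\omega|$. This proves the first assertion.

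On the real axis $0\le T^{-1}\log|a|=O(|z|)$. For an infinite sequence, the reverse Fatou lemma applied to (13) therefore gives an $\omega$ with $\limsup T^{-1}\log|a|\ge\delta z^2/64$ along the segments that satisfy (5). Both assertions hold with $c=\delta\eta^2/128$. ∎

## 4. Assessing the scope of the barrier

### 4.1. Perturbations of finite size

The stability limit refers to small perturbations, but Strang's method is optimal for perturbations of every size. For $\varepsilon>0$, let $\tau\in(0,\pi)$ solve $(2/\tau)\cot(\tau/2)=\varepsilon$.

**Proposition 4.1.** *Consider the linear problems with $0<\Omega\le I$ and $-\Omega^2<B\le\varepsilon\Omega^2$. Strang's method is stable for all of them if $h<\tau$. A primitive $m$-stage integrator is exponentially unstable for one of them, with $d\le2$, whenever $h>\min(m\tau,\kappa\pi)$.*

*Proof.* For Strang's method, $q_{n+1}+q_{n-1}=(2\cos h\Omega-DB)q_n$, where $D=h\Omega^{-1}\sin h\Omega>0$. The matrix on the right is similar to the symmetric matrix $2\cos h\Omega-D^{1/2}BD^{1/2}$. Its spectrum lies in $(-2,2)$ if
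$$-\frac2h\,\Omega\tan\frac{h\Omega}2<B<\frac2h\,\Omega\cot\frac{h\Omega}2,$$
and these inequalities hold for $h<\tau$.

For the second assertion, Theorem 3.2 and scaling leave only the case $m\tau<h<\kappa\pi$. Put $l=m/\kappa$, take $\ddot q=-q-\varepsilon'q$, and regard $\tilde P(\varepsilon'h,h)$ as a polynomial of degree $\le l$ in
$$x=\cos\frac hm-\frac{\varepsilon'h}{2m}\sin\frac hm.$$
The value $\varepsilon'=\varepsilon$ corresponds to $x<-1$. So if $\tilde P=T_l(x)$, then $|\tilde P|>1$ at $\varepsilon'=\varepsilon$.

Otherwise, by (8), $l\ge2$ and $\tilde P-T_l$ has a double zero at $\cos(h/m)\in(\cos(\pi/l),1)$. By [6, Proposition 3.3], a real polynomial of degree $\le l$ that differs from $T_l$ and has such a contact with it exceeds $1$ in modulus somewhere in $(-1,\cos(\pi/l))$. That point corresponds to $0<\varepsilon'<\varepsilon$. In both cases $|P|=|T_\kappa(\tilde P)|>1$. ∎

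### 4.2. Filtered methods

Consider the explicit symplectic integrators $\varphi_h^{[R]}\circ\chi_m\circ\cdots\circ\chi_1$, where $\chi_j$ is the flow over time $k_jh$ of the Hamiltonian
$$V\big(a_j(h\Omega)\,q+h\,b_j(h\Omega)\,p\big).$$
Here $\sum k_j=1$, and $a_j,b_j$ are even, real-analytic functions on $\mathbb R$ with $a_j(0)=1$. The argument of $V$ is conserved by the flow, so each $\chi_j$ costs one force evaluation. Up to conjugation, this class contains all splitting methods, and the mollified impulse methods with compactly supported weights.

**Proposition 4.2.** *For every $h>m\pi$ and $\varepsilon>0$, such an integrator is exponentially unstable for a linear problem in $\mathcal C(\varepsilon)$ with $d=2$.*

*Proof.* Scale time so that $h=1$. Lemma 3.6 and its proof remain valid if $y_j^{(a)}$ denotes the argument of $V$ at the $j$th stage. With $B_0=0$ and frequencies $\omega$ and $2\pi n-\omega$, the coupling coefficient is
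$$\gamma_n(\omega)=\sum_jk_j\,u_j(\omega)\,\overline{u_j(\omega-2\pi n)},\qquad u_j(\omega)=a_j(\omega)+i\omega b_j(\omega).$$
Suppose that $\gamma_1,\dots,\gamma_m$ all vanish identically. Then the $m+1$ vectors $u(\omega+2\pi n)\in\mathbb C^m$, $0\le n\le m$, are pairwise orthogonal for the Hermitian form with weights $k_j$. For generic $\omega$ none of them is isotropic, by analyticity and because $\sum k_j|u_j(0)|^2=1$. They are then linearly independent, which is impossible.

So for some $n\le m$, $\gamma_n$ is nonzero at points arbitrarily close to $n\pi$, and Lemma 3.6 applies there. ∎

### 4.3. Two examples

**The scalar linear model can miss the first resonance.** Put $s=\varphi^{[R]}_{h/2}\circ\varphi^{[K]}_{h/2}$ and $g=\varphi_h^{[R]}$, and consider
$$\psi_h=s^2\circ(g\,s^2g^{-1})\circ(g^2s^{-2}g^{-2}).$$
This integrator has four consecutive kicks with coefficient $1/2$ and two with coefficient $-1/2$, so it is primitive.

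For $\ddot q=-q-\varepsilon q$, the trace of $s$ vanishes on a curve $h=H(\varepsilon)$ through $(0,\pi)$. On that curve $s^2=-I$, and so $M=-I$. Hence $M+I=(h-H(\varepsilon))N$ with $N(0,\pi)=R'(\pi)$. Near $(0,\pi)$ and off the curve we therefore have $2+2P=\det(M+I)>0$, and the integrator is stable in a whole neighbourhood of $(0,\pi)$. Thus Theorem 3.1(b) is false if $f$ is required to be linear.

**The index $\kappa$ can exceed 1.** Take the primitive integrator with
$$r=\tfrac13(2,-1,2,-1,2,-1),\qquad k=\tfrac16(1,-2,-2,1,4,4),$$
and put $x=\omega/3$. Since $\cot x-\cot2x=\csc2x$, we have $\mathcal L_\omega=\mathsf B\csc2x-\mathsf A\csc x$, where
$$(\mathsf Ay)_j=y_{j'}/k_j,\qquad(\mathsf By)_j=(y_j+y_{j''})/k_j,$$
and $j'$, $j''$ are the neighbours of $j$ across the backward and the forward rotation.

One checks that $\mathsf A^2=9I$ and $\mathsf B^2=3\mathsf B$. It follows that $\mathcal L_\omega y=-zy$ implies $(\mathsf{AB}+\mathsf{BA}-3\mathsf A)y=18\,Qy$, with
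$$Q=\cos x-\frac z6\sin x-\frac{z^2}{18}\sin x\sin2x.$$
The operator on the left does not depend on $\omega$, so $Q$ is constant along the curves on which the multiplier $e^{i\rho}$ is constant. Hence $Q=\cos(\rho/3)$, $P=T_3(Q)$ and $\kappa=3$.

Two limitations should be noted. Unlike Theorem 3.3, Theorems 3.1 and 3.2 give no lower bound for the growth rate, which may be very small. Also, we do not know whether the scalar linear model detects the resonance at $h=\pi$ for every primitive integrator with positive coefficients.

## 5. A technical result

The following proposition completes the proof of Theorem 3.2. Part (ii) is a result of Borg–Hochstadt type for periodic Jacobi matrices (cf. [10]).

**Proposition 5.1.** *For a primitive integrator, the number $\kappa$ in Lemma 3.7 has these properties.*

*(i) It divides the number of times that each value occurs among $|r_1|,\dots,|r_m|$.*

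*(ii) It equals 1 if all the $r_j$, or all the $k_j$, are positive.*

*(iii) It equals $m$ only if $m=1$.*

*Proof.* (i) By (4), $\prod\sin\omega r_j$ is the $\kappa$th power of an entire function. Its order of vanishing at $\pi/|r_i|$ is the number of $j$ for which $r_j$ is an integer multiple of $r_i$. The claim follows by descending induction on $|r_i|$.

(ii) We show that $l=m/\kappa$ is a period of the coefficients. Fix $\omega=i\sigma$ with $\sigma>0$, and put $s_j=\sin\omega r_j\neq0$.

Restrict $\mathcal L_\omega$ to the sequences with $y_{j+m}=\mu y_j$. Then $\det(z+\mathcal L_\omega)$ is a constant multiple of $P-(\mu+1/\mu)/2$. Indeed, for generic $\mu$ the two polynomials have the same $m$ simple roots, and the general case follows by continuity.

For $\mu=\pm1$, the matrix $i\mathcal L_\omega$ is the product of $\operatorname{diag}(1/k_j)$ and the real symmetric matrix of the form
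$$\sum_{j=1}^m\frac{2y_jy_{j+1}-(y_j^2+y_{j+1}^2)\cosh\sigma r_j}{\sinh\sigma r_j}.$$
Under either hypothesis one of the two factors is definite, so $\mathcal L_\omega$ is diagonalizable. Its eigenspaces are the spaces $\ker(M\mp I)$. Consequently the zeros in $z$ of $P^2-1$ are at most double, and $M=PI$ at each double zero.

Since $P^2-1=(\tilde P^2-1)\,U_{\kappa-1}(\tilde P)^2$, we conclude that $M-PI=U_{\kappa-1}(\tilde P)N$, where $N$ is traceless, polynomial in $z$, and $\det N=1-\tilde P^2$. The polynomial matrix $\tilde M=\tilde PI+N$ then satisfies
$$\det\tilde M=1,\qquad\tilde M^\kappa=T_\kappa(\tilde P)I+U_{\kappa-1}(\tilde P)N=M.$$

Let $\tilde M$ act on the solutions of $\mathcal L_\omega y=-zy$ through their initial vectors. For large $|z|$, the forward and backward recursions for the ratios of consecutive terms are contractions. Their periodic solutions give eigenvectors $y^\pm$ of $M$ with $|y^\pm_{j+1}/y^\pm_j|\asymp|z|^{\pm1}$. These are also eigenvectors of $\tilde M$, with eigenvalues of size $|z|^{\pm l}$.

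For each $j$ there are polynomials $a_j(z)$, $b_j(z)$ such that every solution satisfies
$$(\tilde M^{-1}y)_{j+l}=a_jy_j+b_jy_{j+1}.$$
Substituting $y^\pm$ gives $a_j+b_j\,y^\pm_{j+1}/y_j^\pm=O(1)$ as $z\to\infty$. Subtraction shows that $b_j=O(1/z)$. Hence $b_j=0$, and $a_j$ is a nonzero constant.

Thus the recurrence with its coefficients shifted by $l$ is obtained from the original one by the $z$-independent scaling $y_j\mapsto a_jy_j$. Such a scaling preserves the diagonal entries of $\mathcal L_\omega$ and the products of opposite off-diagonal entries. Therefore
$$\frac{\cot\omega r_j+\cot\omega r_{j-1}}{k_j}\qquad\text{and}\qquad k_jk_{j+1}s_j^2$$
are $l$-periodic in $j$, for every $\sigma>0$ and hence for all $\omega$.

From the second quantity, $r_{j+l}=e_jr_j$ with $e_j=\pm1$, and the ratios $c_j=k_{j+l}/k_j$ satisfy $c_jc_{j+1}=1$. From the first,
$$e_j\cot\omega r_j+e_{j-1}\cot\omega r_{j-1}=c_j(\cot\omega r_j+\cot\omega r_{j-1}).$$
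This forces $e_j=e_{j-1}$. If $|r_j|\ne|r_{j-1}|$, the reason is linear independence. If $|r_j|=|r_{j-1}|$, opposite signs would make exactly one side vanish.

Since $\sum r_j=1$, all the $e_j$ equal 1, and $r_j+r_{j-1}\ne0$ for some $j$. For that index $c_j=1$, and then $c_j=1$ for all $j$. So $l$ is a period, and primitivity gives $\kappa=1$.

(iii) If $\kappa=m$, then $\tilde P$ is linear in $z$. By (4) and (8), $\prod\sin\omega r_j$ is proportional to $\sin^m(\omega/m)$. Comparing the first positive zeros gives $\max|r_j|=1/m$, so every $r_j$ equals $1/m$. Part (ii) now shows that $m=\kappa=1$. ∎
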